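\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Eb}{E_{\mathrm{bin}}}
\newcommand{\Uc}{U_{\mathrm{c}}}
\newcommand{\tc}{t_{\mathrm{c}}}
\newcommand{\bp}{b_{\mathrm{p}}}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\ve}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
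\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{\textsf{The bipolaron at strong coupling:\\ quantum correction and binding threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two or more electrons in the Fr\"ohlich model as the coupling constant $\alpha$ tends to infinity. To order $\alpha^2$ the ground state energy is given by the Pekar--Tomasevich functional. We prove that the next term is of order one and identify it as a zero-point energy of the phonons. This holds for every strength of the Coulomb repulsion, with no assumption on uniqueness or non-degeneracy of the minimizers. As a consequence, the critical repulsion at which the bipolaron dissociates is determined up to $o(\alpha^{-2})$. We also bound the relative error of the Pekar--Tomasevich approximation uniformly in the number of electrons, for any statistics.
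\end{abstract}

\section{Introduction}

A bipolaron is a pair of electrons held together by the polarization of an ionic crystal. In Fr\"ohlich's model, and in the units of Miyao and Spohn \cite{MS}, $N$ electrons are governed by
\begin{align*}
H_N(\alpha,U)=&\sum_{j=1}^N\Big\{-\frac12\Delta_{x_j}+\sqrt\alpha\,\lambda_0\int_{\R^3}\frac{\dd k}{(2\pi)^{3/2}|k|}\big[e^{ik\cdot x_j}a(k)+e^{-ik\cdot x_j}a(k)^*\big]\Big\}\\
&+\alpha UW+\Nf ,\qquad W=\sum_{i<j}\frac1{|x_i-x_j|},
\end{align*}
acting in $L^2(\R^{3N})\otimes\Fock(L^2(\R^3))$. Here $\lambda_0=(2\sqrt2\pi)^{1/2}$, $\Nf$ counts the phonons, $\alpha>0$ is the coupling constant and $U\ge0$ measures the repulsion. The physical range is $U>\sqrt2$. As in \cite{MS}, we require no permutation symmetry, except where stated.

Let $E_N(\alpha,U)=\inf\spec H_N(\alpha,U)$. The binding energy of the bipolaron and the critical repulsion are
\[
\Eb(\alpha,U)=2E_1(\alpha)-E_2(\alpha,U),\qquad \Uc(\alpha)=\sup\{U\,|\,\Eb(\alpha,U)>0\}.
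\]
For large $\alpha$ the field becomes classical and
\begin{equation}\label{leading}
\lim_{\alpha\to\infty}\alpha^{-2}E_N(\alpha,U)=e_N(U),
\end{equation}
where $e_N(U)$ is the infimum of the Pekar--Tomasevich functional. For $N=1$ this is due to Donsker and Varadhan \cite{DV}, and Lieb and Thomas \cite{LT} bounded the error in $E_1$ by $O(\alpha^{9/5})$. The main theorem of \cite{MS} is the corresponding limit for the bipolaron, $\alpha^{-2}\Eb\to2e_1-e_2(U)$. Anapolitanos and Landon \cite{AL} completed its proof for widely separated electrons and treated all $N$. Their error is $O(\alpha^{9/5})$ for $U>\sqrt2$ and $O(\alpha^{42/23})$ in general. The latter bound was extended to external fields by Wellig \cite{We} and to fermions by Anapolitanos and Hott \cite{AH}. To our knowledge these are the best estimates available for $N\ge2$.

More is known about a single polaron. Its term of order one was established for confined models by Frank and Seiringer \cite{FS} and by Feliciangeli and Seiringer \cite{FeS}. On $\R^3$ the lower bound is due to Brooks and Seiringer \cite{BS} and the upper bound is in \cite{MMS}; for excited states see \cite{Mi}. These works use that the classical minimizer is unique and non-degenerate up to symmetries. For the bipolaron uniqueness is known only for small $U$ \cite{FLS2}. At the critical repulsion a bound minimizer even coexists with two separated polarons \cite{FLS}.

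We determine the term of order one for all $N$ and all $U$ without such information, and deduce the shift of $\Uc(\alpha)$ to order $\alpha^{-2}$. We also obtain an error bound that is linear in $N$ for $U>\sqrt2$, which was posed as a goal in \cite{AL}.

The lower bound has two steps. First, the inequalities of Gross \cite{Gr} and Talagrand \cite{Ta} split the field of an arbitrary state into a classical part and vacuum noise. This allows us to localize near the set of minimizers. Second, we complete a square in the phonon energy, using a vector field built from the Hessian at the given field rather than at a minimizer. Both steps are uniform in the number of phonon modes, so no ultraviolet cutoff has to be estimated.

Several ideas come from elsewhere. Lower bounds for field Hamiltonians by logarithmic Sobolev inequalities go back to Federbush \cite{Fe}. Completing a square with a vector field is the classical proof of Hardy's inequality. The selection among degenerate minima by their zero-point energy is familiar from Melin's inequality \cite{Me}. To handle dissociation we rely on the radius bound of Frank, Lieb and Seiringer \cite{FLS}.

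Section 2 contains the results and Section 3 the facts needed about the variational problem. In Section 4 we prove the upper bound and the estimate uniform in $N$, and in Section 5 the sharp lower bound. The threshold is treated in Section 6. A perturbation lemma is proved in Appendix A.

\section{Main Results}

Let $\h$ be the real Hilbert space $L^2(\R^3;\R)$ and $w(x)=\lambda_0/(2\pi^2|x|^2)$, so that $(w*w)(x)=1/(\sqrt2|x|)$. For $\phi\in\h$ and $X=(x_1,\dots,x_N)$ put
\[
V_\phi(X)=\sum_{j=1}^N(w*\phi)(x_j),\qquad T_\phi=-\tfrac12\Delta_X+UW-2V_\phi .
\]
For a normalized $u\in H^1(\R^{3N})$ let $\rho_u$ be the one-particle density, $\int\rho_u=N$, and let $\sigma_u=w*\rho_u$. The {\it Pekar--Tomasevich functional} is
\[
\cP(u)=\frac12\|\nabla u\|^2+U\la u,Wu\ra-\frac1{\sqrt2}\iint\frac{\rho_u(x)\rho_u(y)}{|x-y|}\,\dd x\,\dd y ,
\]
and $e_N(U)$ is its infimum. The energy with a classical field $\phi$ is
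\begin{equation}\label{square}
\cE(u,\phi)=\la u,T_\phi u\ra+\|\phi\|^2=\cP(u)+\|\phi-\sigma_u\|^2 .
\end{equation}
We write $\cM_N(U)=\{\sigma_u\,|\,\cP(u)=e_N(U)\}$ for the set of minimizing fields. It may be empty.

Let $v\in\cM_N(U)$. We show in Section 3 that the bottom of the spectrum of $T_v$ is a simple isolated eigenvalue. Let $\psi_v>0$ be its normalized eigenfunction and $R_v$ the reduced resolvent. The operator $K_v$ on $\h$ defined by
\[
\la y,K_vy\ra=4\la V_y\psi_v,R_vV_y\psi_v\ra
\]
is trace class, and $0\le K_v\le1$. We set
\[
b(v)=\tfrac12\Tr\big(1-\sqrt{1-K_v}\,\big),\qquad I(v)=\la\psi_v,W\psi_v\ra .
\]
The electrons may prefer to form several clusters. We therefore call $(v_1,\dots,v_J)$, $J\ge1$, a {\it minimizing configuration} for $(N,U)$ if
\[
v_j\in\cM_{N_j}(U),\qquad \sum_jN_j=N,\qquad\sum_je_{N_j}(U)=e_N(U).
\]

\begin{Thm}\label{Main}
Let $N\ge1$, $U\ge0$ and $t\in\R$, with $t\ge0$ if $U=0$. Then, as $\alpha\to\infty$,
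\[
E_N(\alpha,U+t\alpha^{-2})=\alpha^2e_N(U)-\max\sum_{j=1}^J\big(b(v_j)-tI(v_j)\big)+o(1).
\]
The maximum is over all minimizing configurations for $(N,U)$. Such configurations exist, and the maximum is attained.
\end{Thm}

The case $t=0$ is the expansion at fixed $U$. The parameter $t$ resolves the window in which the bipolaron dissociates.

For $N=1$ the minimizer is unique up to translations \cite{Li}, and we denote its value of $b$ by $\bp$. Let $\Uc=\sup\{U\,|\,e_2(U)<2e_1\}$. It is known that $\sqrt2<\Uc<\infty$ and that $\cM_2(\Uc)$ is not empty \cite{FLST,FLS}.

\begin{Thm}\label{Binding}
\begin{itemize}
\item[{\rm(i)}] For $0\le U<\Uc$,
\[
\Eb(\alpha,U)=\alpha^2\big(2e_1-e_2(U)\big)+\max_{v\in\cM_2(U)}b(v)-2\bp+o(1).
\]
\item[{\rm(ii)}] The critical repulsion satisfies
\[
\Uc(\alpha)=\Uc+\frac{\tc}{\alpha^2}+o(\alpha^{-2}),\qquad \tc=\sup_{v\in\cM_2(\Uc)}\frac{b(v)-2\bp}{I(v)},
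\]
and $\tc$ is finite. In particular, if $U>\Uc$, then $\Eb(\alpha,U)=0$ for all large $\alpha$.
\end{itemize}
\end{Thm}

Our last result gives bounds that are uniform in the parameters.

\begin{Thm}\label{Uniform}
\begin{itemize}
\item[{\rm(i)}] For each $N$ there is $C_N$ such that, for all $\alpha\ge1$ and $U\ge0$,
\[
\alpha^2e_N(U)-C_N\le E_N(\alpha,U)\le\alpha^2e_N(U).
\]
\item[{\rm(ii)}] There is a universal constant $C$ such that, for all $N\ge1$, $\alpha\ge1$ and $U\ge0$,
\[
1\le\frac{E_N(\alpha,U)}{\alpha^2e_N(U)}\le1+C\,\frac{\sqrt{1+\log\alpha}}{\alpha}.
\]
This remains true if $E_N$ and $e_N$ are both defined with Bose statistics, or both with Fermi statistics and any number of spin states.
\end{itemize}
\end{Thm}

\begin{rem}{\rm
(a) By translation invariance the three derivatives $\partial_iv$ lie in the kernel of $1-K_v$. Hence $b(v)\ge3/2$, and the order of the error in Theorem \ref{Uniform} (i) is optimal for every $N$ and $U$.

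(b) For $U>\sqrt2$ one has $e_N(U)\ge-C(U)N$ \cite{FLST}. Theorem \ref{Uniform} (ii) then bounds the error by $C'(U)N\alpha\sqrt{1+\log\alpha}$. Thus the limits $N\to\infty$ and $\alpha\to\infty$ of $E_N/(N\alpha^2)$ commute, as hoped for in \cite{AL}.

(c) For $N=1$, Theorem \ref{Main} is the result of \cite{BS,MMS}, where the remainder is also estimated by a power of $\alpha$. We give no rate for the $o(1)$, no second term for fermions, and do not determine the sign of $\tc$. The mere convergence $\Uc(\alpha)\to\Uc$ can already be deduced from (\ref{leading}) and \cite{FLS}.
}\end{rem}

Two published facts on the break-up energy $\tilde E_N=\min_{1\le m<N}(E_m+E_{N-m})$ will be used. The first is the subadditivity $E_N\le\tilde E_N$ \cite{GM,FLST}. The second concerns the diameter $D(X)=\max_{i,j}|x_i-x_j|$ and reads as follows in our units.

\begin{Thm}{\rm\cite[Theorem 3]{FLS}}\label{Radius}
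For $N\ge2$ and $U_*>\sqrt2$ there is $c>0$ with the following property. If $\alpha>0$, $U\ge U_*$ and $E_N<\tilde E_N$, then every normalized $\Psi$ in the form domain satisfies
\[
\la\Psi,D^{-1}\Psi\ra\ge c\,\alpha\,\frac{\tilde E_N-\la\Psi,H_N\Psi\ra}{\tilde E_N-E_N}.
\]
\end{Thm}

\section{The variational problem}

\subsection{Minimizers and minimizing sequences}

In this section wave functions are real. By Hardy's inequality, $\la u,Wu\ra+\|\sigma_u\|^2\le C\|\nabla u\|$ for $\|u\|=1$. Hence the sublevel sets of $\cE$ are bounded in $H^1\times\h$, uniformly in $U\ge0$, and $e_N$ is Lipschitz continuous in $U$. By Sobolev's inequality, $\|w*\phi\|_6\le C\|\phi\|$. Therefore $|\la u,V_\phi u'\ra|\le C\|\phi\|\|u\|_{H^1}\|u'\|_{H^1}$, and $u\mapsto\sigma_u$ is continuous from $H^1$ to $\h$.

For product states,
\begin{equation}\label{product}
\cP(u'\otimes u'')=\cP(u')+\cP(u'')+(U-\sqrt2)\iint\frac{\rho_{u'}(x)\rho_{u''}(y)}{|x-y|}\,\dd x\,\dd y .
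\end{equation}
Moving the factors apart gives $e_N\le\tilde e_N:=\min_{1\le m<N}(e_m+e_{N-m})$. Since $e_1<0$, the sequence $e_0:=0,e_1,e_2,\dots$ is strictly decreasing.

\begin{lemm}\label{Gap}
Let $v\in\h$ and $\Lambda_v=\inf\spec T_v$. Then $v\in\cM_N(U)$ if and only if $\Lambda_v+\|v\|^2=e_N(U)$. In this case $\Lambda_v$ is a simple isolated eigenvalue with a positive eigenfunction $\psi_v$, $v=\sigma_{\psi_v}$, and for some $c>0$
\begin{equation}\label{gap}
\la u,(T_v-\Lambda_v)u\ra\ge c\|u\|_{H^1}^2\qquad\mbox{for }u\perp\psi_v .
\end{equation}
\end{lemm}
{\it Proof.} Necessity follows from (\ref{square}). Assume $\Lambda_v+\|v\|^2=e_N$. By the HVZ theorem \cite[Sec. XIII.5]{RS} and $U\ge0$, the essential spectrum of $T_v$ begins at the lowest energy of fewer than $N$ electrons in the field $v$. This energy is at least $e_{N-1}-\|v\|^2>\Lambda_v$. So $\Lambda_v$ is an isolated eigenvalue, and it is simple with a positive eigenfunction \cite[Sec. XIII.12]{RS}. The spectral gap and $T_v\ge-\frac14\Delta-C$ give (\ref{gap}). Finally, (\ref{square}) shows that $\psi_v$ minimizes $\cP$ and that $v=\sigma_{\psi_v}$. $\Box$
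\medskip

Fix a real, $L^2$-normalized $\chi\in C_0^\infty$ of the open unit ball. For $y\in\R^{3N}$ and $\ell>0$ let
\begin{equation}\label{chi}
\chi_y(X)=\prod_{j=1}^N\ell^{-3/2}\chi\big((x_j-y_j)/\ell\big).
\end{equation}
Then $\int\chi_y^2\,\dd y=1$ and $\int|\nabla\chi_y|^2\dd y=N\|\nabla\chi\|^2\ell^{-2}$.

The next lemma is close to results in \cite{Le,FLS,GHW}. We prove it in the form needed later.

\begin{lemm}\label{Compact}
Let $U_n\to U$, $\|u_n\|=1$ and $\cE(u_n,v_n)\to e_N(U)$, where $\cE$ is taken at $U_n$. Assume that $U\le\sqrt2$, or that
\begin{equation}\label{tight}
\liminf_{n\to\infty}\int_{D\le R}u_n^2>0\qquad\mbox{for some }R<\infty .
\end{equation}
Then there is $v\in\cM_N(U)$ such that, along a subsequence and up to translations and signs, $v_n\to v$ in $\h$ and $u_n\to\psi_v$ in $H^1$.
\end{lemm}
{\it Proof.} The sequence is bounded in $H^1\times\h$, so we may take $U_n=U$.

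{\it Step 1: the case} (\ref{tight}). Put $\Lambda_n=\Lambda_{v_n}$. Since $\Lambda_n+\|v_n\|^2\ge e_N$, we have
\[
\Lambda_n+\|v_n\|^2\to e_N,\qquad\la u_n,(T_{v_n}-\Lambda_n)u_n\ra\to0 .
\]
The Schwarz inequality for this nonnegative form gives $(T_{v_n}-\Lambda_n)u_n\to0$ in $H^{-1}$. We may assume $\Lambda_n\to\Lambda_\infty\le e_N<0$.

Let $0\le\xi\le1$ equal one for $D\le R'$ and zero for $D\ge2R'$, with $|\nabla\xi|\le C/R'$. Then
\[
|\Lambda_n|\|\xi u_n\|^2-2\la\xi u_n,V_{v_n}\xi u_n\ra\le\la\xi u_n,(T_{v_n}-\Lambda_n)\xi u_n\ra\le CR'^{-2}+o(1).
\]
Fix $R'$ large. By (\ref{tight}), $\la\xi u_n,V_{v_n}\xi u_n\ra$ stays away from zero. So does $\|\rho_n\|_{6/5}$, where $\rho_n$ is the density of $\xi u_n$. As $\sqrt{\rho_n}$ is bounded in $H^1(\R^3)$, Lions' lemma \cite[Lemma I.1]{Lio} yields unit balls whose $\rho_n$-mass stays away from zero. We translate them to the origin.

Since $D\le2R'$ on the support of $\xi$, a subsequence satisfies $u_n\rightharpoonup u\ne0$ in $H^1$ and $v_n\rightharpoonup v$ in $\h$. By local compactness, $T_vu=\Lambda_\infty u$. Thus
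\[
e_N\le\Lambda_v+\|v\|^2\le\Lambda_\infty+\lim\|v_n\|^2=e_N .
\]
Hence $v_n\to v$ in norm and $v\in\cM_N(U)$. Now $\la u_n,T_vu_n\ra\to\Lambda_v$, and (\ref{gap}) gives $\pm u_n\to\psi_v$ in $H^1$.

{\it Step 2: $e_N<\tilde e_N$ implies} (\ref{tight}). Take $R\ge1$ and $\ell=R/(8N)$ in (\ref{chi}). The IMS formula and (\ref{square}) give
\[
\cE(u,v)\ge\int\|\chi_yu\|^2\,\cP\big(\chi_yu/\|\chi_yu\|\big)\,\dd y-CR^{-2}.
\]
Suppose the support of $\chi_y$ meets $\{D\ge R\}$. Then on this support the electrons form two fixed groups, of sizes $m$ and $N-m$, at distance at least $R/(2N)$. Drop the repulsion between the groups and write $\sigma=\sigma'+\sigma''$ accordingly. The cross term $2\la\sigma',\sigma''\ra$ is at most $C/R$. The first group contributes the expectation of the $m$-electron operator $T_{\sigma'}+\|\sigma'\|^2\ge e_m$, and likewise for the second. For all other $y$ we use $\cP\ge e_N$. Altogether
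\[
\cE(u,v)\ge\tilde e_N-(\tilde e_N-e_N)\int_{D\le R}u^2-\frac CR ,
\]
which implies (\ref{tight}) for large $R$.

{\it Step 3: $U\le\sqrt2$ implies $e_N<\tilde e_N$.} We use induction on $N\ge2$. By Steps 1 and 2, and since (\ref{tight}) is trivial for one electron, there are positive minimizers $u'$ and $u''$ for $m$ and $N-m$ electrons. Suppose $e_N=e_m+e_{N-m}$. By (\ref{product}), the product of $u'$ with any translate of $u''$ is then a minimizer. By Lemma \ref{Gap} it is the unique positive ground state of some $T_v$, and so it is permutation symmetric. This fails for a distant translate. $\Box$

\subsection{The Hessian}

We need perturbation theory with constants that do not depend on the domain. Let $\Omega\subseteq\R^{3N}$ be open and let $\|\cdot\|_*$ be a seminorm on $\h$. We write $\Lambda(\phi)$, $\psi(\phi)$ and $R(\phi)$ for the ground state energy, the normalized ground state and the reduced resolvent of $T_\phi$ with form domain $H_0^1(\Omega)$. Define $J_\psi:\h\to H^{-1}(\R^{3N})$ by $J_\psi y=V_y\psi$. The trace norm is denoted by $\|\cdot\|_1$.

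\begin{lemm}\label{Perturb}
\begin{itemize}
\item[{\rm(i)}] The Hilbert--Schmidt norm of $J_\psi$ is at most $C\|\psi\|$.
\item[{\rm(ii)}] Assume that $\|y\|_*\le M\|y\|$ and $|\la u,V_yu\ra|\le M\|y\|_*\|u\|^2_{H^1}$ for $y\in\h$, $u\in H_0^1(\Omega)$. Assume that $\psi(\phi_0)$ exists, that $U$, $\|\phi_0\|_*$ and $\|\psi(\phi_0)\|_{H^1}$ are at most $M$, and that
\[
\la u,(T_{\phi_0}-\Lambda(\phi_0))u\ra\ge M^{-1}\|u\|_{H^1}^2\quad\mbox{for }u\in H_0^1(\Omega),\ u\perp\psi(\phi_0).
\]
Then there are $r,C>0$, depending only on $M$ and $N$, such that the following holds for $\|\phi-\phi_0\|_*<r$. The functions $\Lambda$ and $\psi$ are smooth, $\|\psi(\phi)\|_{H^1}\le C$, and $\nabla\Lambda=-2\sigma_{\psi(\phi)}$. The Hessian of $\Lambda$ is $-2K(\phi)$, where $K(\phi)=4J_{\psi(\phi)}^*R(\phi)J_{\psi(\phi)}\ge0$, and
\begin{equation}\label{Kbounds}
\Tr K(\phi)\le C,\qquad\|K(\phi)y\|+\|\partial_yK(\phi)\|_1\le C\|y\|_* .
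\end{equation}
Moreover, $T_\phi+sW\ge\Lambda(\phi)+s\la\psi(\phi),W\psi(\phi)\ra-Cs^2$ on $H_0^1(\Omega)$ for $|s|<r$.
\end{itemize}
\end{lemm}

The proof is in Appendix A. By Lemma \ref{Gap}, part (ii) applies at every $v\in\cM_N(U)$, with $\Omega=\R^{3N}$ and $\|\cdot\|_*=\|\cdot\|$. It gives $K(v)=K_v$ and, for small $y$,
\begin{equation}\label{Taylor}
\Lambda_{v+y}+\|v+y\|^2=e_N(U)+\la y,(1-K_v)y\ra+O(\|y\|^3).
\end{equation}
So $K_v$ is trace class and $0\le K_v\le1$, as claimed in Section 2.

\section{Strong coupling limit}

\subsection{Finitely many modes and the upper bound}

Put $h=\alpha^{-2}\le1$. After rescaling lengths by $\alpha$ and changing the sign of the field, $hH_N$ becomes
\[
\sH=-\tfrac12\Delta_X+UW-\sqrt h\sum_{j}\big[a(w_{x_j})+a(w_{x_j})^*\big]+\cN,
\]
with $w_x=w(\cdot-x)$ and $\cN=h\Nf$. By the Lieb--Yamazaki estimate \cite{LY}, see also \cite{GW}, the interaction is infinitesimally form bounded by $-\Delta_X+\cN$, uniformly in $h\le1$. Thus $\sH$ has the form domain of $-\Delta_X+\cN$, and
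\begin{equation}\label{apriori}
\sH\ge-\tfrac14\Delta_X+UW-C,
\end{equation}
where $C$ depends only on $N$.

Let $\fe\subset\h$ be a subspace of finite dimension $d$, with orthonormal basis $(y_i)$. In the Schr\"odinger representation $\sqrt h\,a(y_i)=\phi_i+\frac h2\partial_i$. States whose phonons all lie in the complex span of $\fe$ are functions $\Psi(X,\phi)$ on $\R^{3N}\times\fe$. On such states, as forms,
\begin{equation}\label{Schr}
\sH=T_\phi+\cN,\qquad\cN=\big(\phi-\tfrac h2\nabla_\phi\big)\cdot\big(\phi+\tfrac h2\nabla_\phi\big)=-\tfrac{h^2}4\Delta_\phi+\|\phi\|^2-\tfrac{hd}2 .
\end{equation}
We call $\Psi$ {\it regular} if, for some $\fe$, it is a finite sum of terms $u(X)p(\phi)e^{-\|\phi\|^2/h}$ with $u\in H^1$ and $p$ a polynomial. Regular states are a form core. None of our lower bounds will depend on $\fe$.

\begin{lemm}\label{Upper}
\begin{itemize}
\item[{\rm(i)}] $E_N(\alpha,U)\le\alpha^2e_N(U)$, for any statistics.
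\item[{\rm(ii)}] If $v\in\cM_N(U)$, then $E_N(\alpha,U+th)\le\alpha^2e_N(U)-b(v)+tI(v)+o(1)$.
\end{itemize}
\end{lemm}
{\it Proof.} (i) This is Pekar's bound. The normalized product of $u$ and $e^{-\|\phi-\sigma_u\|^2/h}$, with $\fe\ni\sigma_u$, has energy $\cP(u)$.

(ii) Fix $\fe\ni v$ and a real normalized $f\in C_0^\infty(\fe)$. With $\Omega=\R^{3N}$ take
\[
\Psi(X,\phi)=\psi(\phi)(X)\,h^{-d/4}f\big(h^{-1/2}(\phi-v)\big).
\]
Since $\la\psi,\partial_i\psi\ra=0$, the derivatives of $\psi$ contribute $O(h^2)$ to (\ref{Schr}). By (\ref{Taylor}) the energy of $\Psi$ at repulsion $U+th$ is
\[
e_N(U)+h\Big[tI(v)-\frac d2+\int_\fe\Big(\frac14|\nabla f|^2+\la y,(1-K_v)y\ra f^2\Big)\dd y\Big]+O(h^{3/2}).
\]
The infimum of the integral over $f$ is $\frac12\sum_{i\le d}\sqrt{1-k_i}$, where the $k_i$ are the eigenvalues of the compression of $K_v$ to $\fe$. Let $h\to0$, then optimize $f$, and finally let $\fe$ contain more and more eigenvectors of $K_v$. $\Box$

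\subsection{Classical field and vacuum noise}

In this subsection all constants are universal. Let $\gamma$ be the centered Gaussian measure on $\fe$ with covariance $h/4$. It is the distribution of $\phi$ in the vacuum.

\begin{lemm}\label{Coupling}
Let $\Psi$ be regular and normalized. There are $\fe$-valued random variables $v$ and $\eta$ such that $\eta$ has law $\gamma$, $\phi=v+\eta$ has law $\|\Psi(\cdot,\phi)\|^2\dd\phi$, and, with $u=\Psi(\cdot,\phi)/\|\Psi(\cdot,\phi)\|$,
\begin{equation}\label{coupling}
\la\Psi,\sH\Psi\ra\ge\Ex\big[\cE(u,v)-2\la u,V_\eta u\ra\big].
\end{equation}
\end{lemm}
{\it Proof.} Write $\Psi=F\,(\dd\gamma/\dd\phi)^{1/2}$ and $f(\phi)=\|F(\cdot,\phi)\|$. Then
\[
\la\Psi,\cN\Psi\ra=\frac{h^2}4\int\|\nabla_\phi F\|^2\dd\gamma\ge\frac{h^2}4\int|\nabla f|^2\dd\gamma .
\]
Let $S=\int f^2\log f^2\,\dd\gamma$. The logarithmic Sobolev inequality \cite{Gr} states that $S\le\frac h2\int|\nabla f|^2\dd\gamma$. Talagrand's inequality \cite{Ta} provides a coupling $(\phi,\eta)$ of $f^2\gamma$ and $\gamma$ with $\Ex\|\phi-\eta\|^2\le\frac h2S$. Hence $v=\phi-\eta$ satisfies $\Ex\|v\|^2\le\la\Psi,\cN\Psi\ra$. It remains to note that $\la\Psi,T_\phi\Psi\ra=\Ex\la u,(T_v-2V_\eta)u\ra$. $\Box$
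\medskip

The noise $\eta$ is large in $\h$ when $d$ is large, but its effect on a localized electron is small. Set
\[
q=12+\log(1/h),\qquad\vartheta=\sqrt{hq}\le\sqrt{12}.
\]
For a ball $B\subset\R^3$ of radius $1/h$ define
\[
Y_\phi=(1-\Delta)^{-1}(w*\phi),\qquad\|\phi\|_B=\big\||Y_\phi|+|\nabla Y_\phi|\big\|_{L^q(B)} .
\]

\begin{lemm}\label{Noise}
\begin{itemize}
\item[{\rm(i)}] $\|\phi\|_B\le C\|\phi\|$.
\item[{\rm(ii)}] If $u\in H^1(\R^{3N})$ is normalized and vanishes for $x_j\notin B$, then
\[
|\la u,(w*\phi)(x_j)u\ra|\le C\|\phi\|_B\big(1+\|\nabla_{x_j}u\|^2\big)^{5/8}.
\]
\item[{\rm(iii)}] If $\eta$ has law $\gamma$, then $(\Ex\|\eta\|_B^q)^{1/q}\le C\vartheta$.
\end{itemize}
\end{lemm}
{\it Proof.} We have $Y_\phi=G*\phi$, where $\hat G$ is a multiple of $|k|^{-1}(1+k^2)^{-1}$. Define $r\in[2,12/5]$ by $1/r=1/2-1/q$. The norms $\|(1+|k|)\hat G\|_r$ are bounded on this interval. So (i) follows from the Hausdorff--Young and H\"older inequalities.

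For (ii) let first $N=1$. Integration by parts gives
\[
\Big|\int(w*\phi)|u|^2\Big|=\Big|\int\big(Y_\phi|u|^2+\nabla Y_\phi\cdot\nabla|u|^2\big)\Big|\le C\|\phi\|_B\|u\|_r\|u\|_{H^1},
\]
and $\|u\|_r\le C\|u\|^{3/4}\|u\|_{H^1}^{1/4}$. For general $N$ apply this in $x_j$ and use H\"older's inequality in the other variables.

Finally, $G\in H^1$. Thus $Y_\eta(x)$ and $\partial_iY_\eta(x)$ are centered Gaussians of variance at most $Ch$, and their $q$-th absolute moments are at most $(C\vartheta)^q$. Since $|B|^{1/q}\le C$, (iii) follows. $\Box$

\bigskip\noindent{\large\sf Proof of Theorem \ref{Uniform} (ii)}\\
The first inequality is Lemma \ref{Upper} (i). Let $\Psi$ be regular and normalized, with the prescribed symmetry. Take $\ell=1/h$ in (\ref{chi}). Without statistics put $\tilde\chi_y=\chi_y$. Otherwise we symmetrize, in the spirit of \cite{LL}, and let $\tilde\chi_y$ be the square root of the average of $\chi_y^2$ over the permutations of $X$. Then $\tilde\chi_y$ is Lipschitz, $\int\tilde\chi_y^2\,\dd y=1$, and by the Schwarz inequality
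\begin{equation}\label{locerr}
\int|\nabla\tilde\chi_y|^2\dd y\le\int|\nabla\chi_y|^2\dd y\le CNh^2 .
\end{equation}

Fix $y$ with $\chi_y\Psi\ne0$ and apply Lemma \ref{Coupling} to $\tilde\chi_y\Psi/\|\tilde\chi_y\Psi\|$. The resulting $u$ has the prescribed symmetry. Let $\ve=\vartheta/8<1/2$. Both potential terms of $\cP$ scale like an inverse length, so
\[
\cE(u,v)\ge\cP(u)\ge\frac{e_N}{1-\ve}+\frac\ve2\|\nabla u\|^2 .
\]
The functions $\chi_y\Psi(\cdot,\phi)$ and $\tilde\chi_y\Psi(\cdot,\phi)$ have the same norm and the same one-particle density. Let $u'$ be the normalization of the former, and let $B_j$ be the ball of radius $1/h$ about $y_j$. By Lemma \ref{Noise} (ii) and Young's inequality,
\[
2|\la u,V_\eta u\ra|=2|\la u',V_\eta u'\ra|\le\frac\ve2\big(N+\|\nabla u'\|^2\big)+C\ve^{-5/3}\sum_j\|\eta\|_{B_j}^{8/3}.
\]
Inserting both bounds in (\ref{coupling}) and using Lemma \ref{Noise} (iii), we get
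\begin{align*}
\la\tilde\chi_y\Psi,\sH\tilde\chi_y\Psi\ra\ge{}&\Big(\frac{e_N}{1-\ve}-CN\vartheta\Big)\|\chi_y\Psi\|^2\\
&+\frac\ve2\big(\|\nabla_X(\tilde\chi_y\Psi)\|^2-\|\nabla_X(\chi_y\Psi)\|^2\big).
\end{align*}
We integrate over $y$. The IMS formula and (\ref{locerr}) yield $\la\Psi,\sH\Psi\ra\ge e_N/(1-\ve)-CN\vartheta$. Placing the electrons far apart shows that $e_N\le Ne_1<0$ for any statistics. Hence $hE_N\ge(1+C\vartheta)e_N$. $\Box$

\section{The lower bound}

This section is devoted to the following proposition.

\begin{Prop}\label{Lower}
Let $\alpha_n\to\infty$, $0\le U_n\to U$, $t\in\R$ and $U_n'=U_n+t\alpha_n^{-2}\ge0$. If $N\ge2$, assume that $E_N(\alpha_n,U_n')<\tilde E_N(\alpha_n,U_n')$ for all $n$. Then there is $v\in\cM_N(U)$ with
\[
\liminf_{n\to\infty}\big[\alpha_n^2e_N(U_n)-E_N(\alpha_n,U_n')\big]\le b(v)-tI(v).
\]
\end{Prop}

We first draw its consequences.

\bigskip\noindent{\large\sf Proof of Theorem \ref{Main}}\\
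We use induction on $N$. Put $A(\alpha)=\alpha^2e_N(U)-E_N(\alpha,U+t\alpha^{-2})$, and call $\sum_j(b(v_j)-tI(v_j))$ the value of a minimizing configuration. By Lemma \ref{Upper} (ii) and subadditivity, $\liminf A$ is at least the value of every such configuration. It suffices to find one whose value is at least $\limsup A$.

Choose $\alpha_n\to\infty$ with $A(\alpha_n)\to\limsup A$. If $N=1$, or if $E_N<\tilde E_N$ for infinitely many $n$, Proposition \ref{Lower} provides the configuration. Otherwise $E_N=E_m+E_{N-m}$ along a subsequence, with $m$ fixed. By induction,
\[
A(\alpha_n)=\alpha_n^2(e_N-e_m-e_{N-m})+A'+A''+o(1),
\]
where $A'$ and $A''$ are values of minimizing configurations for $m$ and $N-m$ electrons. By Lemma \ref{Upper} (i) and the Lipschitz continuity of $e_N$, the function $A$ is bounded below. Hence $e_N=e_m+e_{N-m}$. The union of the two configurations is therefore minimizing, and its value is $\limsup A$. $\Box$

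\bigskip\noindent{\large\sf Proof of Theorem \ref{Uniform} (i)}\\
Again we use induction. Suppose that $\alpha_n^2e_N(U_n)-E_N(\alpha_n,U_n)\to\infty$. By (\ref{apriori}), $\alpha_n\to\infty$. For $N=1$ this contradicts Proposition \ref{Lower}.

For $N\ge2$, the induction hypothesis and $e_N\le\tilde e_N$ force $E_N<\tilde E_N$ for large $n$. If $U_n\ge2$, Theorem \ref{Radius} gives states with $\la\Psi,\sH\Psi\ra\le0$ and $\la\Psi,W\Psi\ra\ge c/2$. By (\ref{apriori}), $U_n$ is then bounded. Along a convergent subsequence we contradict Proposition \ref{Lower} with $t=0$. $\Box$
\bigskip

In the rest of this section the assumptions of Proposition \ref{Lower} are in force, $n$ is large, and the index $n$ is mostly suppressed. The operator $\sH$ and $\sE=\inf\spec\sH$ are taken at repulsion $U_n'$, while $T_\phi$, $\cE$ and $\cP$ are taken at $U_n$. Thus $\sH=T_\phi+thW+\cN$. Constants do not depend on $n$.

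\subsection{Localization}

Let $\theta$ be the indicator function of $\{D\le R\}$. We claim that there are $p>0$ and $R$, independent of $n$, and real normalized regular states $\Psi_0$ with
\[
\la\Psi_0,(\sH-\sE)\Psi_0\ra\le h^2,\qquad\la\Psi_0,\theta\Psi_0\ra\ge4p .
\]
If $N=1$ or $U\le\sqrt2$, we take $R=\infty$ and $p=1/4$. Otherwise $R$ can be taken finite. Indeed, if the energy of $\Psi_0$ is close enough to $\sE$, then Theorem \ref{Radius}, Hardy's inequality and (\ref{apriori}) give
\[
c/2\le\la\Psi_0,D^{-1}\Psi_0\ra\le R^{-1}+C\la\Psi_0,\theta\Psi_0\ra^{1/2}.
\]

Next we localize the electrons. With $\ell=1/h$ in (\ref{chi}), the IMS formula yields $\int\la\chi_y\Psi_0,(\sH-\sE)\chi_y\Psi_0\ra\dd y\le C_1h^2$. The expectation of
\[
\theta-2p-\frac p{C_1h^2}(\sH-\sE)
\]
in $\chi_y\Psi_0$ therefore has a positive integral over $y$, and is positive for some $y$. For this $y$, the state $\Psi=\chi_y\Psi_0/\|\chi_y\Psi_0\|$ satisfies
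\begin{equation}\label{state}
\la\Psi,(\sH-\sE)\Psi\ra\le Ch^2,\qquad\la\Psi,\theta\Psi\ra\ge2p,\qquad\|\nabla_X\Psi\|\le C .
\end{equation}
Let $\fe$ be its space of modes and let $B_j$ be the open ball of radius $1/h$ about $y_j$. We set
\[
\Omega=B_1\times\dots\times B_N,\qquad\|\phi\|_*=\sum_j\|\phi\|_{B_j},\qquad\delta=h^{1/4}.
\]
Let $\cG$ be the set of all $v\in\fe$ for which there is a real normalized $u\in H_0^1(\Omega)$ with
\begin{equation}\label{good}
\cE(u,v)\le e_N(U_n)+\delta,\qquad\la u,\theta u\ra\ge p .
\end{equation}
Put $d_*(\phi)=\inf_{v\in\cG}\|\phi-v\|_*$ and $\cO=\cO_n=\{\phi\in\fe\,|\,d_*(\phi)<3\delta\}$.

\begin{lemm}\label{Local}
There is a bounded Lipschitz function $\xi$ on $\fe$, vanishing where $d_*\ge2\delta$, such that $\Phi=\xi\Psi/\|\xi\Psi\|$ satisfies $\la\Phi,\sH\Phi\ra\le\sE+Ch^{3/2}$.
\end{lemm}
{\it Proof.} Apply Lemma \ref{Coupling} to $\Psi$. By Lemma \ref{Noise}, H\"older's inequality and (\ref{state}),
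\[
\Ex|\la u,V_\eta u\ra|\le C\big(\Ex\|\eta\|_*^{8/3}\big)^{3/8}\big(\Ex\|u\|_{H^1}^2\big)^{5/8}\le C\vartheta .
\]
The term $thW$ contributes $O(h)$, and $\sE\le e_N(U_n)+Ch$. So the nonnegative random variable $\cE(u,v)-e_N(U_n)$ has mean at most $C\vartheta$. The same is true of $\|\eta\|_*$. Since $\vartheta/\delta\to0$, both are smaller than $\delta$ with probability $1-o(1)$. By (\ref{state}), $\la u,\theta u\ra\ge p$ with probability at least $p$. Hence $d_*(\phi)<\delta$ with probability at least $p/2$. In particular, $\cG$ is not empty.

By Lemma \ref{Noise} (i), $d_*$ has a bounded Lipschitz constant with respect to the Euclidean norm of $\fe$. Choose functions $\xi,\bar\xi$ of $d_*$ with $\xi^2+\bar\xi^2=1$, $\xi=1$ for $d_*\le\delta$, $\xi=0$ for $d_*\ge2\delta$, and $|\nabla\xi|+|\nabla\bar\xi|\le C/\delta$. The IMS formula for (\ref{Schr}) and $\sH\ge\sE$ give
\[
\la\xi\Psi,(\sH-\sE)\xi\Psi\ra\le\la\Psi,(\sH-\sE)\Psi\ra+Ch^2\delta^{-2}\le Ch^{3/2}.
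\]
Finally, $\|\xi\Psi\|^2\ge p/2$. $\Box$

\subsection{Electrons in a nearly minimizing field}

From now on $\Lambda(\phi)$, $\psi(\phi)$, $R(\phi)$ and $K(\phi)$ refer to the bounded domain $\Omega$ just chosen. Let $\Pi$ be the orthogonal projection onto $\fe$. For $\phi\in\fe$ put
\[
s(\phi)=\Pi\sigma_{\psi(\phi)},\qquad g(\phi)=\phi-s(\phi).
\]

\begin{lemm}\label{Limit}
Let $\phi_n\in\cO_n$ be given for infinitely many $n$. There is $v\in\cM_N(U)$ such that, along a subsequence and up to translations, the following holds.
\begin{itemize}
\item[{\rm(i)}] The assumptions of Lemma \ref{Perturb} {\rm(ii)} hold at $\phi_n$, with $M$ independent of $n$.
\item[{\rm(ii)}] $\|g(\phi_n)\|_*\to0$ and $\la\psi(\phi_n),W\psi(\phi_n)\ra\to I(v)$.
\item[{\rm(iii)}] $K(\phi_n)\le K_n'$ for operators $K_n'$ with $\|K_n'-K_v\|_1\to0$.
\end{itemize}
\end{lemm}
{\it Proof.} Choose $(u_n,v_n)$ as in (\ref{good}) with $\|\phi_n-v_n\|_*<3\delta$. By Lemma \ref{Compact} we may assume that $v_n\to v$ and $u_n\to\psi_v$, after translating $\Omega$ and $\fe$ as well. Here $T_v$ is taken at the limiting repulsion $U$. By Lemma \ref{Noise},
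\begin{equation}\label{close}
|\la u,(T_{\phi_n}-T_v)u\ra|\le o(1)\|u\|_{H^1}^2\qquad\mbox{uniformly for }u\in H_0^1(\Omega).
\end{equation}
The trial function $u_n$ gives $\Lambda(\phi_n)\le\Lambda_v+o(1)$. By (\ref{close}), $\psi_n=\psi(\phi_n)$ is thus bounded in $H^1$ and is a minimizing sequence for $T_v$. So $\Lambda(\phi_n)\to\Lambda_v$, and by (\ref{gap}) $\psi_n\to\psi_v$ in $H^1$ after a choice of signs.

If $u\perp\psi_n$, then $\la\psi_v,u\ra=o(1)\|u\|$. Hence (\ref{gap}), (\ref{close}) and Lemma \ref{Noise} imply (i). Since $v_n\in\fe$, we have
\[
g(\phi_n)=(\phi_n-v_n)+\Pi(v_n-\sigma_{\psi_n}),
\]
and $\sigma_{\psi_n}\to\sigma_{\psi_v}=v$. Together with $\psi_n\to\psi_v$ this gives (ii).

For $f\in H^{-1}(\R^{3N})$ let $z=R(\phi_n)f$. Then $z\perp\psi_n$, $\|z\|_{H^1}\le C\|f\|_{H^{-1}}$, and
\[
\la f,R(\phi_n)f\ra=2\la f,z\ra-\la z,(T_{\phi_n}-\Lambda(\phi_n))z\ra .
\]
On the right replace first the operator by $T_v-\Lambda_v$, and then $z$ by $z-\la\psi_v,z\ra\psi_v$. This costs $o(1)\|f\|_{H^{-1}}^2$, and the result is at most $\la f,R_vf\ra$. Therefore
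\[
K(\phi_n)\le K_n':=4J_{\psi_n}^*R_vJ_{\psi_n}+o(1)J_{\psi_n}^*(1-\Delta)^{-1}J_{\psi_n}.
\]
By Lemma \ref{Perturb} (i), $J_{\psi_n}\to J_{\psi_v}$ in Hilbert--Schmidt norm. This proves (iii). $\Box$
\medskip

The sequence $\phi_n$ was arbitrary. So for large $n$, Lemma \ref{Perturb} (ii) applies with a single $M$ at all points of $\cO_n$. For the same reason there are positive numbers $\ve=\ve_n\to0$ such that
\begin{equation}\label{small}
\|g(\phi)\|_*\le\ve,\qquad0\le K(\phi)\le1+\ve\qquad\mbox{for all }\phi\in\cO_n .
\end{equation}

\subsection{The zero-point energy}

In this subsection $K$ denotes the compression of $K(\phi)$ to $\fe$, and all derivatives are taken within $\fe$. Thus $s=-\frac12\nabla\Lambda$, the derivative of $s$ is $K$, and that of $g$ is $1-K$. The expression $\la x,(\partial_yK)z\ra$ is a third derivative of $-\Lambda/2$, so it is symmetric in $x,y,z$. By (\ref{Kbounds}) and (\ref{small}),
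\begin{equation}\label{Kg}
\|Kg\|+\|\partial_gK\|_1\le C\ve\qquad\mbox{on }\cO .
\end{equation}
We have no bound on $\|g\|$ itself, and none will be needed.

Let $\tau=\ve^{1/4}$. For $0\le k\le1+\tau/4$ define
\begin{gather*}
\beta(k)=\frac1{k(1-k)+\tau},\qquad\zeta(k)=\frac{\beta(k)}{1+\sqrt{1+k^2\beta(k)}},\\
m_\tau(k)=1-(1-k)\sqrt{1+k^2\beta(k)} .
\end{gather*}
For large $n$ this interval contains the spectrum of $K$. On it $0<\zeta\le\beta\le2/\tau$, $|\zeta'|\le C\tau^{-3}$, and
\begin{equation}\label{algebra}
(1+k^2\zeta)^2=1+k^2\beta,\qquad m_\tau=k-k^2(1-k)\zeta .
\end{equation}
On $\cO$ we introduce the bounded smooth vector field
\[
Z=s-K\zeta(K)Kg .
\]

\begin{lemm}\label{Field}
For large $n$ and all $\phi\in\cO$,
\begin{itemize}
\item[{\rm(i)}] $\Lambda(\phi)+2\la\phi,Z\ra-\|Z\|^2\ge e_N(U_n)$,
\item[{\rm(ii)}] $|\dv Z-\Tr m_\tau(K)|\le C\tau$.
\end{itemize}
\end{lemm}
{\it Proof.} (i) On a ball of fixed radius about $\phi$ in $\fe$, consider the function $Q=\Lambda+\|\phi\|^2-\|g\|^2$. Since $\la\phi,s\ra=\la\psi,V_\phi\psi\ra$ and $\|s\|\le\|\sigma_\psi\|$,
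\[
Q=\Lambda+2\la\phi,s\ra-\|s\|^2\ge\cP(\psi)\ge e_N(U_n).
\]
Differentiation gives
\[
\nabla Q=2Kg,\qquad\partial_y^2Q=2\la y,K(1-K)y\ra+2\la y,(\partial_gK)y\ra .
\]
Between $\phi$ and $\phi+y$, both $K$ and $g$ change by at most $C\|y\|$ in norm. By (\ref{Kbounds}), Taylor's formula yields for small $\|y\|$
\[
e_N(U_n)\le Q(\phi+y)\le Q(\phi)+2\la Kg,y\ra+\la y,K(1-K)y\ra+C(\ve+\|y\|)\|y\|^2 .
\]
Take $y=-\beta(K)Kg$. By (\ref{Kg}), $\|y\|\le C\tau^3$, so the last term is at most $\tau\|y\|^2$. We obtain
\[
Q(\phi)-\la Kg,\beta(K)Kg\ra\ge e_N(U_n).
\]
On the other hand, $\phi-Z=(1+K^2\zeta(K))g$. By (\ref{algebra}), $\|\phi-Z\|^2=\|g\|^2+\la Kg,\beta(K)Kg\ra$. Hence $\Lambda+\|\phi\|^2-\|\phi-Z\|^2\ge e_N(U_n)$, which is (i).

(ii) We compute the divergence in an orthonormal basis $(y_i)$ of $\fe$ that diagonalizes $K$ at the given point. By (\ref{algebra}), the derivatives of $s$ and $g$ contribute $\Tr m_\tau(K)$. Three terms remain, one for each factor of $K\zeta(K)K$.

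With $z=\zeta(K)Kg$, the symmetry of the third derivative turns the two outer terms into traces:
\begin{gather*}
\sum_i\la y_i,(\partial_iK)z\ra=\Tr\partial_zK,\\
\sum_i\la y_i,K\zeta(K)(\partial_iK)g\ra=\Tr\big(K\zeta(K)\partial_gK\big).
\end{gather*}
Both are $O(\ve/\tau)$ by (\ref{Kbounds}) and (\ref{Kg}).

For the middle term, the matrix elements of $\partial_i\zeta(K)$ are those of $\partial_iK$ multiplied by divided differences of $\zeta$. Comparing Hilbert--Schmidt norms gives $\|\partial_i\zeta(K)\|\le\sup|\zeta'|\,\|\partial_iK\|_1\le C\tau^{-3}$. Therefore
\[
\Big|\sum_i\la Ky_i,(\partial_i\zeta(K))Kg\ra\Big|\le C\tau^{-3}\|Kg\|\Tr K\le C\tau .\qquad\Box
\]

\bigskip\noindent{\large\sf Proof of Proposition \ref{Lower}}\\
Let $\Phi$ be the state of Lemma \ref{Local}. It has Gaussian decay in $\phi$ and is supported in a closed subset of $\cO$. We expand $\|(\phi+\frac h2\nabla_\phi-Z)\Phi\|^2\ge0$ and integrate by parts:
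\[
\la\Phi,\cN\Phi\ra\ge\int\Big(2\la\phi,Z\ra-\|Z\|^2-\frac h2\dv Z\Big)\|\Phi(\cdot,\phi)\|^2\dd\phi .
\]
For $T_\phi+thW$ we use the last assertion of Lemma \ref{Perturb}. With Lemmas \ref{Local} and \ref{Field} this gives
\begin{equation}\label{final}
\frac{e_N(U_n)-\sE}h\le\sup_{\phi\in\cO_n}\Big[\frac12\Tr m_\tau(K)-t\la\psi(\phi),W\psi(\phi)\ra\Big]+C\big(\tau+\sqrt h\,\big).
\end{equation}

For $0\le k\le1$ we have $m_\tau\le k$ and
\[
(1-m_\tau)^2=1-k-\tau k(1-k)\beta\ge1-k-\tau .
\]
For $1\le k\le1+\tau/4$, the bound $\beta\le2/\tau$ gives $m_\tau\le1+\sqrt\tau$. In both cases
\begin{equation}\label{major}
m_\tau(k)\le\min\big\{2k,\ 1-\sqrt{(1-k)_+}+\sqrt\tau\big\},
\end{equation}
and the right side is nondecreasing in $k\ge0$.

Choose $\phi_n\in\cO_n$ attaining the supremum in (\ref{final}) up to $1/n$, and apply Lemma \ref{Limit}. By the min-max principle, the ordered eigenvalues of $K$ at $\phi_n$ are bounded by those of $K_n'$. The latter converge in $\ell^1$ to those of $K_v$. By (\ref{major}) and dominated convergence, $\limsup\frac12\Tr m_\tau(K)\le b(v)$ along the subsequence. Together with Lemma \ref{Limit} (ii) this proves the proposition. $\Box$

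\section{The binding threshold}

\noindent{\large\sf Proof of Theorem \ref{Binding}}\\
(i) For $U<\Uc$ we have $e_2(U)<2e_1$, so every minimizing configuration consists of one element of $\cM_2(U)$. Apply Theorem \ref{Main} with $t=0$ and $N=1,2$.

(ii) At $\Uc$ we have $e_2=2e_1$, so two single polarons also form a minimizing configuration. For every $t\in\R$, Theorem \ref{Main} gives the finite limit
\[
L(t):=\lim_{\alpha\to\infty}\Eb(\alpha,\Uc+t\alpha^{-2})=\Big[\sup_{v\in\cM_2(\Uc)}\big(b(v)-tI(v)\big)-2\bp\Big]_+ .
\]
Since $\cM_2(\Uc)$ is not empty, $\tc>-\infty$. Moreover $L(t)>0$ if and only if $t<\tc$. Hence
\begin{equation}\label{tlower}
\liminf_{\alpha\to\infty}\alpha^2(\Uc(\alpha)-\Uc)\ge\tc .
\end{equation}

For the converse fix $U_*\in(\sqrt2,\Uc)$ and let $U_*\le U<U'<\Uc(\alpha)$. Apply Theorem \ref{Radius} to a minimizing sequence for $H_2(\alpha,U')$, and use this sequence as trial states for $H_2(\alpha,U)$. This yields $E_2(\alpha,U)\le2E_1(\alpha)-c\alpha^2(U'-U)$. Consequently
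\[
\Eb(\alpha,U)\ge c\,\alpha^2\big(\Uc(\alpha)-U\big)\qquad\mbox{for all }U\ge U_* .
\]
With $U=\Uc+t\alpha^{-2}$ we find
\[
\limsup_{\alpha\to\infty}\alpha^2(\Uc(\alpha)-\Uc)\le t+L(t)/c .
\]
The choice $t=0$ and (\ref{tlower}) show that $\tc<\infty$. The choice $t=\tc$, for which $L(t)=0$, completes the proof. $\Box$

\appendix
\section{Proof of Lemma \ref{Perturb}}

(i) In Fourier variables, the squared Hilbert--Schmidt norm of the map $y\mapsto(w*y)(x_j)\psi$ is a constant times
\[
\int\frac{\dd k}{k^2}\,\|e^{ik\cdot x_j}\psi\|_{H^{-1}}^2\le\|\psi\|^2\sup_{p\in\R^3}\int\frac{\dd k}{k^2(1+|p+k|^2)} .
\]
By the rearrangement inequality the supremum is attained at $p=0$, where the integral is finite. Now sum over $j$.

(ii) Let $A:H_0^1(\Omega)\to H^{-1}(\Omega)$ be symmetric and bounded, and consider
\[
(T_{\phi_0}+A-\Lambda)\psi=0,\qquad\|\psi\|^2=1 .
\]
At $A=0$ the linearization in $(\psi,\Lambda)$ is
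\[
(u,\mu)\mapsto\big((T_{\phi_0}-\Lambda(\phi_0))u-\mu\psi(\phi_0),\ 2\la\psi(\phi_0),u\ra\big).
\]
By assumption it is an isomorphism from $H_0^1\times\R$ to $H^{-1}\times\R$, and both it and its inverse are bounded in terms of $M$ and $N$. The equations are quadratic in $(A,\psi,\Lambda)$. The implicit function theorem therefore gives a solution that is analytic in $A$ on a ball of uniform radius, with uniformly bounded derivatives of each order.

On a smaller uniform ball the coercivity on $\psi^\perp$ persists, so $\Lambda$ remains the lowest eigenvalue and is simple. The reduced resolvent $R:H^{-1}\to H_0^1$ is a block of the inverse of the linearization. It thus obeys the same kind of bounds.

We take $A=-2V_{\phi-\phi_0}+sW$, whose norm is at most $2M\|\phi-\phi_0\|_*+C|s|$. Taylor's formula in $s$ gives the last assertion of the lemma. At $s=0$,
\[
\partial_y\Lambda=-2\la\psi,V_y\psi\ra,\qquad\partial_y\psi=2RV_y\psi,
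\]
which gives the stated gradient and Hessian. Furthermore,
\[
\|J_\psi y\|_{H^{-1}(\Omega)}+\|\partial_y\psi\|_{H^1}+\|\partial_yR\|_{H^{-1}\to H_0^1}\le C\|y\|_* .
\]
Since $K=4J_\psi^*RJ_\psi$ and $J_\psi$ is linear in $\psi$, the bounds (\ref{Kbounds}) follow from (i) and the product rule. $\Box$

\end{document}
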